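# The bulk phase transition of slowed $t$-TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Peski obtained a stationary Gaussian process in the bulk of slowed $t$-TASEP through three successive limits: $t\to1$, then time to infinity, then the particle index $k\to\infty$. We let all three parameters vary together and prove

1. A necessary and sufficient condition for convergence to this process, namely that $(1-t)^2k\to0$ and the particle lies in the bulk,
2. Multi-time convergence under the same condition, to a field which we identify with a solution of an additive stochastic heat equation, and
3. Discrete bulk limits beyond this range, described by a two-sided system of rank-based Brownian particles when $(1-t)^2k$ has a positive finite limit, and by independent Brownian motions when it diverges.

The proofs use monotonicity and martingales in place of contour integrals.

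## 1. Introduction

### 1.1. The model and main results.

Slowed $t$-TASEP, introduced by Van Peski [V2], is an exclusion process on $\mathbb Z$ with particles $x_1>x_2>\cdots$ and a parameter $t\in(0,1)$. Particle $j$ steps to the right at rate $t^{x_j+j}(1-t^{x_{j-1}-x_j-1})$, where $x_0=\infty$. We always start from $x_j(0)=-j$, write $t=e^{-\epsilon}$, and set
$$y_j(\tau)=x_j(\tau/\epsilon)+j,\qquad F_j(\tau)=\sum_{m=0}^j\frac{\tau^m}{m!},\qquad c_j(\tau)=\log\frac{F_j(\tau)}{F_{j-1}(\tau)}.$$

For fixed $j$ and $\tau$, it is shown in [V2] that $\epsilon y_j(\tau)\to c_j(\tau)$ as $\epsilon\to0$, with Gaussian fluctuations. These Gaussians have a further limit as $\tau\to\infty$. The bulk theorem [V2, Theorem 1.3] takes a third limit, over indices $k+\xi\sqrt k$ with $k\to\infty$, and finds the centered stationary Gaussian process $R$ with
$$\operatorname{Cov}(R_\xi,R_{\xi'})=\int_0^\infty y^2e^{-y^2-|\xi-\xi'|y}\,dy.\tag{1.1}$$
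Since the limits are successive, this does not say which particles $R$ describes for a given $t$ and time. It was also suggested in [V2], without proof, that $R$ should come from a stochastic heat equation. Our first theorem settles both points.

Let $p_v$ be the centered Gaussian density of variance $v$, and let $W$ be space-time white noise. For $\theta<0$ put
$$\mathcal H(\theta,x)=\int_{-\infty}^\theta\int_{\mathbb R}p_{\theta-\theta'}(x-x')\,\frac{W(d\theta',dx')}{|\theta'|}.$$
This is the mild solution, started at time $-\infty$, of
$$\partial_\theta\mathcal H=\tfrac12\partial_x^2\mathcal H+|\theta|^{-1}\dot W .$$
Define $U(s,\xi)=s^{-1}\mathcal H(-1/s,\xi/s)$ for $s>0$ and $\xi\in\mathbb R$.

Throughout, $k\to\infty$ along a sequence of positive reals, and $\epsilon,\tau>0$ depend on $k$. The fluctuation field is
$$U_k(s,\xi)=\epsilon^{1/2}k^{1/4}\left(y_l(s\tau)-\epsilon^{-1}c_l(s\tau)\right),\qquad l=\lfloor sk+\xi\sqrt k\rfloor .$$

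**Theorem 1.1.** *The process $U(1,\cdot)=\mathcal H(-1,\cdot)$ has the law of $R$, and the following are equivalent.*

*(a) $\epsilon^2k\to0$ and $(\tau-k)/\sqrt k\to+\infty$.*

*(b) $U_k\to U$ in finite-dimensional distributions on $(0,\infty)\times\mathbb R$.*

*(c) $U_k(1,\cdot)\to R$ in finite-dimensional distributions.*

*Under (a) one also has $\mathbb E\,U_k(s,\xi)\to0$, so the positions may equally be centered by their means.*

No rate is required in (a), and there is no upper bound on $\tau$. The second condition in (a) says that particle $k$ is well away from the front, at index about $\tau$, where particles start to move.

When $\epsilon^2k\not\to0$, the limits are best described through the holes. Let
$$\lambda_i(\tau)=\#\{j:y_j(\tau)\ge i\},\qquad \rho_i=(1-t)t^{i-1}/\epsilon .$$
The $i$th hole from the left sits at $i-1-\lambda_i$, and
$$y_l\ge i\iff\lambda_i\ge l.\tag{1.2}$$
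For $b>0$, start $2M+1$ standard Brownian particles at the origin, rank them $-M,\dots,M$ from top to bottom, and give the particle of current rank $i$ the drift $-bi$. By Girsanov's theorem this system exists and is unique in law. Write $Z^M_{-M}(s)\ge\dots\ge Z^M_M(s)$ for the ranked positions.

**Theorem 1.2.** *Let $n=n(k)\ge1$ be an integer and $\tau=k/\rho_n$. Write $l=\lfloor sk+\xi\sqrt k\rfloor$.*

*(a) For each $b>0$, $Z^M$ converges in finite-dimensional distributions as $M\to\infty$ to a process $(Z_i(s))_{i\in\mathbb Z,s>0}$. If $\epsilon\sqrt k\to b$ and $n\to\infty$, then*
$$\frac{\lambda_{n+i}(s\tau)-sk}{\sqrt k}\to Z_i(s)$$
*in finite-dimensional distributions. For each $s$ and all but countably many $\xi$, the unrescaled variable $y_l(s\tau)-n$ converges in law to the integer $\max\{i:Z_i(s)\ge\xi\}$.*

*(b) If $\epsilon$ is bounded and $\epsilon\sqrt k\to\infty$, then*
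$$\frac{\lambda_{n+i}(s\tau)-skt^i}{\sqrt{kt^i}},\qquad i\ge0,$$
*converge in finite-dimensional distributions to independent standard Brownian motions $B_i(s)$. Moreover $y_l(s\tau)-n$ converges in law to $-\mathbf 1(B_0(s)<\xi)$.*

In (a), the condition $n\to\infty$ is equivalent to the bulk condition $(\tau-k)/\sqrt k\to\infty$. We do not identify the limits at the front.

### 1.2. Method of proof.

Put $\gamma=\epsilon\sqrt k$. A window of $\sqrt k$ particles contains about $\gamma^{-1}$ holes, and positions fluctuate on the scale $\gamma^{-1/2}$. Since $\gamma$ may vanish arbitrarily slowly, all errors in Theorem 1.1 must be controlled by $\gamma$ alone. Even a factor $\log k$ would be too much.

We first show that positions lie within order $\gamma^{-2/3}$ of the limit shape. The nonlinear part of the drift then contributes $O(\gamma^{-1/3})$, which is negligible. This justifies, uniformly in the particle index, the linearization derived heuristically in [V2, Section 8].

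For Theorem 1.2 we compare the holes with finite subsystems. The comparisons are monotone, so only expectations have to be estimated.

### 1.3. Discussion: fixed $t$ and rank-based diffusions.

For fixed $t$, the long-time laws of the first few particles and the associated dynamics were found in [V3, V4]. For fixed $t$ and finitely many holes, independent Gaussian limits for a discrete-time version of the model appear in [V1]. Theorem 1.2(b) shows that this behavior persists uniformly in $n$ and down to $1-t\gg k^{-1/2}$.

The holes form a rank-based particle system. For mean-field rank-based diffusions whose initial law has a bounded density, Kolli and Shkolnikov [KS] proved that the fluctuations converge, as signed measures, to a linear SPDE with additive noise. Theorem 1.1 is of the same type, but it is pointwise and concerns an infinite jump system started from a single point.

The finite system $Z^M$ is the repulsive ranked diffusion studied in the physics literature by Le Doussal [L] and by Flack, Le Doussal, Majumdar and Schehr [FLMS]. The latter paper describes a dense regime governed by the Burgers equation and a dilute regime with independent Gaussian fluctuations. These correspond to $\gamma\to0$ and $\gamma\to\infty$. Two-sided rank-based systems, and the use of comparison with finite systems, are treated by Sarantsev [S]. Our limit $Z$ has unbounded drifts and starts with infinitely many particles at one point.

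### 1.4. Outline.

Section 2 collects couplings and facts about $c_j$. Section 3 proves concentration estimates, which Section 4 turns into a quantitative law of large numbers. Theorem 1.1 is proved in Section 5 and Theorem 1.2 in Section 6.

## 2. Preliminaries

### 2.1. Clocks and couplings.

We use the construction of [V2, Section 3]. Let $N_i$, $i\ge1$, be independent Poisson processes of rates $\rho_i$. When $N_i$ rings, add $1$ to $\lambda_i$ and sort the parts into decreasing order. This increases $y_j$ for the unique $j$ with $y_j<i\le y_{j-1}$. Hence $y_j$ jumps at rate $(t^{y_j}-t^{y_{j-1}})/\epsilon$, as required. The total jump rate is the constant $1/\epsilon$.

For an interval $I$ of positive integers, let $\lambda^I$ be the system consisting only of the parts indexed by $I$, started from zero and driven by the same clocks.

**Lemma 2.1.** *(a) Two copies of $\lambda$ which are driven by the same clocks, and initially differ by one added box, differ by one added box at all times.*

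*(b) If $p'\le p\le i\le q\le q'\le\infty$, then $\lambda_i^{[p',q]}\le\lambda_i^{[p,q]}\le\lambda_i^{[p,q']}$.*

*(c) $(\lambda^{[p+1,\infty)}_{p+i}(\tau))_{i\ge1}$ has the law of $\lambda(t^p\tau)$.*

*(d) $y_j(e^\epsilon\tau)$ is stochastically dominated by $y_j(\tau)+1$.*

*Proof.* Adding $1$ to a given part and sorting both preserve the coordinatewise order. Each ring adds exactly one box, so (a) follows.

For (b), look only at the parts indexed by $[p,q]$. In $\lambda^{[p',q]}$, a ring either updates them by the rule of the isolated system or leaves them unchanged. In $\lambda^{[p,q']}$, a ring in $[p,q]$ updates them by that rule, and other rings can only increase them. Induct over the rings.

Part (c) holds because $\rho_{p+i}=t^p\rho_i$. Finally, (b) gives $y_j\le1+\#\{i\ge2:\lambda_i^{[2,\infty)}\ge j\}$, and with (c) this proves (d). ∎

### 2.2. The limit shape.

Put $a_j=e^{-c_j}=F_{j-1}/F_j=(\log F_j)'$, $a_0=0$, and $\nu_j=\tau(a_j-a_{j-1})$. Let $\Pi_j$ be a Poisson$(\tau)$ variable conditioned to be at most $j$, so that $\mathbb E\Pi_j=\tau a_j$.

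**Lemma 2.2.** *For $j\ge1$ there is a coupling with $\Pi_j-\Pi_{j-1}\in\{0,1\}$. In particular $0\le\nu_j\le1$. Moreover*
$$\frac j{j+\tau}\le a_j\le\min\left(1,\frac j\tau\right),\qquad 0\le c_j-c_{j+1}\le\frac1j,\tag{2.1}$$
*and if $\tau>j$ then*
$$j-\mathbb E\Pi_j\le\frac j{\tau-j},\qquad 1-\nu_j\le\frac{2\tau}{(\tau-j)^2}.\tag{2.2}$$

*Proof.* Clearly $\Pi_j$ dominates $\Pi_{j-1}$. Also $\Pi_{j-1}+1$ dominates $\Pi_j$, since their likelihood ratio at $m\in\{0,\dots,j\}$ is proportional to $m$. The quantile coupling realizes both inequalities.

The upper bounds on $a_j$ are clear, and the lower one follows from $F_j\le(1+\tau/j)F_{j-1}$. Next, $I_j:=j!F_j=\int_0^\infty(\tau+x)^je^{-x}dx$ is log-convex in $j$, and $a_j=jI_{j-1}/I_j$. So $1\le a_{j+1}/a_j\le1+1/j$, which completes (2.1).

Let $\langle\cdot\rangle_j$ be expectation under the density proportional to $(\tau+x)^je^{-x}$ on $x>0$. From $I_{j+1}=\tau^{j+1}+(j+1)I_j$ we get $\langle x\rangle_j=1+j-\tau a_j$. Therefore
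$$1-\nu_j=\langle x\rangle_j-\langle x\rangle_{j-1}=\frac{\langle x^2\rangle_{j-1}-\langle x\rangle_{j-1}^2}{\tau+\langle x\rangle_{j-1}}.$$
For $\tau>j$ both densities have logarithmic derivative at most $-(1-j/\tau)$. They are thus dominated by the exponential law of mean $\tau/(\tau-j)$, and (2.2) follows. ∎

### 2.3. The martingale central limit theorem.

We use the following case of [EK, Theorem 7.1.4]. Consider a sequence of $\mathbb R^d$-valued square-integrable martingales started at $0$, with jumps bounded by constants tending to $0$. Suppose their predictable brackets are continuous and converge in probability, at each time, to a continuous deterministic matrix function. Then the martingales converge in law to the continuous Gaussian martingale with that bracket.

## 3. Concentration estimates

In this section we control the fluctuations of $y_j$ about its mean. Here and in Section 4, $\epsilon$ is smaller than an absolute constant, and $C$ denotes absolute constants. A bar denotes expectation. Put
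$$h_j=\epsilon y_j,\qquad u_j=e^{-h_j},\qquad S_j=h_1+\dots+h_j,\qquad\mu_j=\tau\bar u_j,$$
with $u_0=S_0=0$. Summing the jump rates gives
$$\bar S_j'=\bar u_j.\tag{3.1}$$
Since $u_j$ is nonincreasing in time, Lemma 2.1(d) gives
$$e^{-\epsilon}\bar u_j(\tau)\le\bar u_j(\sigma)\le\bar u_j(\tau)\qquad\text{for }\tau\le\sigma\le e^\epsilon\tau.\tag{3.2}$$

The first estimate adapts the homogeneity argument of Bénilan and Crandall [BC].

**Lemma 3.1.** *For $0\le j\le l$ we have $\mu_l\le e^\epsilon(\mu_j+l-j)$.*

*Proof.* By (3.1) and Lemma 2.1(d), $\int_\tau^{e^\epsilon\tau}(\bar u_l-\bar u_j)\,d\sigma\le\epsilon(l-j)$. By (3.2) the integral is at least $(e^\epsilon-1)(e^{-\epsilon}\mu_l-\mu_j)$. ∎

The second is in the spirit of the self-bounding inequalities of [BLM].

**Lemma 3.2.** *Let $H=\sum_jw_jh_j$ be a finite sum with $0\le w_j\le w_*$. Then*
$$\operatorname{Var}H\le\epsilon w_*\sum_jw_j(\mu_j-\mu_{j-1}).\tag{3.3}$$
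*For a block average $A=\ell^{-1}(h_{j+1}+\dots+h_{j+\ell})$,*
$$\log\mathbb Ee^{-(A-\bar A)}\le C\epsilon\,(\ell+\epsilon\mu_j)/\ell^2.\tag{3.4}$$

*Proof.* Let $f(v,y)$ be the expectation of $H(v)$ for the process started from $y$. By Lemma 2.1(a), adding a box to $y$ changes $f$ by an amount $\Delta f\in[0,\epsilon w_*]$. For $\theta\ne0$ put
$$\kappa=\frac{e^{\theta\epsilon w_*}-1}{\theta\epsilon w_*}.$$
Convexity gives $e^{\theta\Delta f}-1\le\theta\kappa\,\Delta f$.

By the backward equation, the drift of $\exp\big(\theta f(\kappa(\tau-\sigma),y(\sigma))\big)$ in $\sigma$ equals this process times
$$\sum_{\text{jumps}}\text{rate}\cdot\big(e^{\theta\Delta f}-1-\theta\kappa\,\Delta f\big)\le0 .$$
So it is a nonnegative supermartingale, and
$$\log\mathbb Ee^{\theta H(\tau)}\le\theta\bar H(\kappa\tau).$$
Comparing the terms of order $\theta^2$ at $\theta=0$ gives (3.3).

For (3.4) take $\theta=-1$ and $w_*=1/\ell$. Then $e^{-\epsilon}\le\kappa\le1$ and $1-\kappa\le\epsilon/(2\ell)$. By (3.1) and (3.2),
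$$\bar A(\tau)-\bar A(\kappa\tau)=\frac1\ell\int_{\kappa\tau}^\tau(\bar u_{j+\ell}-\bar u_j)\,d\sigma\le\frac\epsilon{2\ell^2}\big(e^\epsilon\mu_{j+\ell}-\mu_j\big).$$
Now apply Lemma 3.1. ∎

We pass from blocks to single particles by monotonicity. Let
$$q(x)=e^{-x}-1+x,\qquad J_j=\log\mathbb Ee^{-(h_j-\bar h_j)}=\bar h_j+\log\bar u_j\ge0.$$

**Proposition 3.3.** *There is an absolute constant $C_0$ such that, for all $j\ge1$ and $\tau>0$,*
$$J_j\le C_0\min\left\{\epsilon,\ (\epsilon/\mu_j)^{2/3}+\epsilon^2\right\}.$$

*Proof.* Write $\mu=\mu_j$. If $\epsilon\mu^2\le1$, then (3.4) for the block $\{j\}$ gives $J_j\le C\epsilon$. Since $\epsilon\le(\epsilon/\mu)^{2/3}$ in this case, we are done.

Otherwise let $\ell=\lceil(\epsilon\mu^2)^{1/3}+\epsilon\mu\rceil$ and $\delta=\ell/\mu$. Then
$$\epsilon\le\delta\le2(\epsilon/\mu)^{1/3}+\epsilon\le3\sqrt\epsilon,\qquad \epsilon/\ell\le\delta^2 .$$
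Also $\ell<j$, because $\mu\le e^\epsilon j$. Let $A^-$ and $A^+$ be the averages of $h$ over $(j-\ell,j]$ and $(j,j+\ell]$, so that $A^+\le h_j\le A^-$. By (3.4), $\log\mathbb Ee^{-(A^\pm-\bar A^\pm)}\le C\delta^2$. Hence
$$\bar u_{j-\ell}\le\mathbb Ee^{-A^-}\le e^{-\bar A^-+C\delta^2},\qquad e^{-\bar A^+}\le\mathbb Ee^{-A^+}\le\bar u_{j+\ell}.$$
Lemma 3.1 gives $\mu_{j+\ell}\le e^\epsilon(1+\delta)\mu$ and $\mu_{j-\ell}\ge(e^{-\epsilon}-\delta)\mu$. It follows that $\bar A^--\bar A^+\le C\delta$. Thus $d_\pm:=\bar A^\pm-\bar h_j$ satisfy $|d_\pm|\le C\delta$.

Since $q$ is convex and nonnegative,
$$e^{J_j}-1=\mathbb Eq(h_j-\bar h_j)\le\sum_\pm\mathbb Eq(A^\pm-\bar h_j)\le\sum_\pm\big(e^{-d_\pm+C\delta^2}-1+d_\pm\big)\le C\delta^2 .$$
The upper bounds on $\delta$ finish the proof. ∎

## 4. A quantitative law of large numbers

In this section we compare $\bar h_j$ with $c_j$, uniformly in time. The tool is the Hopf–Cole type transform $V_j=e^{\bar S_j}$. By (3.1),
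$$V_j'=e^{J_j}V_{j-1},\qquad V_j(0)=1,\qquad V_0\equiv1,\tag{4.1}$$
whereas $F_j'=F_{j-1}$.

**Proposition 4.1.** *Let $\Psi_j=\bar S_j-\log F_j$. For all $j$ and $\tau$,*
$$0\le\Psi_j\le C\big((\epsilon^2j)^{1/3}+\epsilon^2j\big).$$
*The lower bound holds for every $\epsilon>0$.*

*Proof.* The lower bound follows from (4.1) and $J_j\ge0$ by induction on $j$.

For the upper bound we construct a supersolution. Assume $e^{C_0\epsilon}\le2$ and set
$$\alpha_j=C_0\big(2(\epsilon/j)^{2/3}+\epsilon^2\big),\qquad\beta(\tau)=C_0\min\{\epsilon,(\epsilon/\tau)^{2/3}\},\qquad\tau^*=\int_0^\tau e^{\beta(\sigma)}d\sigma .$$
Then $\tau\le\tau^*\le2\tau$ and $\tau^*-\tau\le C\epsilon^{2/3}\tau^{1/3}$. By (2.1), the functions $\tilde V_j=e^{\alpha_1+\dots+\alpha_j}F_j(\tau^*)$ satisfy
$$\frac{\tilde V_j'}{\tilde V_j}=e^{\alpha_j+\beta}\,\frac{\tilde V_{j-1}}{\tilde V_j}=e^\beta a_j(\tau^*)\ge\frac j{j+2\tau}.$$

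Suppose inductively that $V_{j-1}\le\tilde V_{j-1}$ at all times. Consider a time at which $V_j>\tilde V_j$. We claim that $V_j'/V_j=\bar u_j\le\tilde V_j'/\tilde V_j$ there. This is clear if $\bar u_j\le j/(j+2\tau)$. If not, then $1/\mu_j\le1/\tau+2/j$, so Proposition 3.3 gives $J_j\le\alpha_j+\beta$, and the claim follows from (4.1).

Thus $V_j/\tilde V_j$ starts below $1$ and is nonincreasing whenever it exceeds $1$. Hence $V_j\le\tilde V_j$. Using (2.1) again,
$$\Psi_j\le\sum_{i\le j}\alpha_i+(\tau^*-\tau)\min(1,j/\tau)\le C\big((\epsilon^2j)^{1/3}+\epsilon^2j\big).\qquad∎$$

Let $\phi_j=h_j-c_j$ and $Q_j=a_jq(\phi_j)\ge0$, so that
$$u_j-a_j=-a_j\phi_j+Q_j.\tag{4.2}$$

**Proposition 4.2.** *For all $\tau>0$ and $1\le j\le\epsilon^{-2}$, we have $C^{-1}\le\mu_j/(\tau a_j)\le C$ and*
$$|\bar\phi_j|\le C(\epsilon/j)^{1/3},\qquad\tau\,\mathbb EQ_j\le C(\epsilon^2j)^{1/3},\qquad\tau\,\mathbb E|u_j-a_j|\le C\sqrt j\,(\epsilon^2j)^{1/6}.$$

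*Proof.* Let $\ell=\lceil(\epsilon j^2)^{1/3}\rceil$, so that $\ell-1\le j/2$. Since $\bar h_j$ and $c_j$ are nonincreasing in $j$,
$$c_{j+\ell-1}-\frac{\Psi_{j-1}}\ell\le\frac{\bar S_{j+\ell-1}-\bar S_{j-1}}\ell\le\bar h_j\le\frac{\bar S_j-\bar S_{j-\ell}}\ell\le c_{j-\ell+1}+\frac{\Psi_j}\ell .$$
By (2.1) and Proposition 4.1,
$$|\bar\phi_j|\le2(\ell-1)/j+C(\epsilon^2j)^{1/3}/\ell\le C(\epsilon/j)^{1/3}.$$
In particular $\mu_j/(\tau a_j)=e^{J_j-\bar\phi_j}$ is bounded above and below.

Next,
$$\tau\,\mathbb EQ_j=\tau a_j\big(e^{J_j-\bar\phi_j}-1+\bar\phi_j\big)\le C\mu_j(J_j+\bar\phi_j^2).$$
This is at most $C(\epsilon^2j)^{1/3}$, by Proposition 3.3 and $\mu_j\le e^\epsilon j$. The last estimate follows from $|e^{-x}-1|\le C(\sqrt{q(x)}+q(x))$, Cauchy–Schwarz and $\tau a_j\le j$. ∎

## 5. Gaussian bulk fluctuations

In this section we prove Theorem 1.1. We compute the covariance of the limit, solve the linearized dynamics, and then bound the errors.

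### 5.1. The limiting covariance.

For $0<r<s$ let
$$\Gamma_r^{s,\xi}(\zeta)=\frac rs\,p_{r(s-r)/s}\Big(\zeta-\frac{r\xi}s\Big)=\frac1s\,p_{1/r-1/s}\Big(\frac\zeta r-\frac\xi s\Big).$$

**Lemma 5.1.** *We have*
$$\operatorname{Cov}(U(s,\xi),U(s',\xi'))=\int_0^{s\wedge s'}\int_{\mathbb R}\Gamma_r^{s,\xi}\,\Gamma_r^{s',\xi'}\,d\zeta\,\frac{dr}r.\tag{5.1}$$
*For $s=s'=1$ this equals (1.1).*

*Proof.* Apply the Itô isometry and substitute $\theta'=-1/r$. Both sides of (5.1) equal
$$\frac1{ss'}\int_0^{s\wedge s'}p_{2/r-1/s-1/s'}\Big(\frac\xi s-\frac{\xi'}{s'}\Big)dr .$$
For $s=s'=1$ this is $\int_0^\infty p_{2v}(\xi-\xi')(1+v)^{-2}dv$. Insert $(1+v)^{-2}=\int_0^\infty2y^3e^{-y^2(1+v)}dy$ and use $\int_0^\infty e^{-y^2v}p_{2v}(x)\,dv=e^{-y|x|}/(2y)$. ∎

### 5.2. The linearized dynamics.

Fix $0<\sigma\le\tau$ and put $\varrho=\sigma/\tau$. Define
$$K_l(j)=\frac{F_j(\sigma)(\tau-\sigma)^{l-j}}{(l-j)!\,F_l(\tau)}\,\mathbf 1(0\le j\le l),\qquad G_l(j)=G_l^{\sigma,\tau}(j)=\sum_{i\ge j}\big(K_l(i)-K_{l-1}(i)\big).$$
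Condition a unit-rate Poisson process to have at most $l$ points in $[0,\tau]$. Then $K_l$ is the law of $l$ minus the number of points in $(\sigma,\tau]$, that is, of $l-\operatorname{Bin}(\Pi_l,1-\varrho)$. In particular $G_l$ is supported on $1\le j\le l$.

For finitely supported $f$, let $\|f\|=\sum_{j\in\mathbb Z}|f(j)-f(j+1)|$. Then $\max|f|\le\|f\|$ and $\|ff'\|\le\|f\|\|f'\|$. Let $\operatorname{b}_m$ be the mass function of $\operatorname{Bin}(m,1-\varrho)$.

**Lemma 5.2.** *Under the coupling of Lemma 2.2,*
$$G_l(j)=\mathbb E\Big[\big(\varrho+(1-\varrho)\mathbf 1(\Pi_l=\Pi_{l-1})\big)\operatorname{b}_{\Pi_{l-1}}(l-j)\Big].\tag{5.2}$$
*Moreover*
$$\sum_jG_l(j)=\varrho+(1-\varrho)(1-\nu_l(\tau)),\qquad\sum_jG_l(j)\nu_j(\sigma)=\varrho\,\nu_l(\tau),\tag{5.3}$$
$$\|G_l\|^2\le\mathbb E\|\operatorname{b}_{\Pi_{l-1}}\|^2\le C\,\frac{1/\tau+1/l}{\varrho(1-\varrho)},\qquad\|G_l+\dots+G_{l+\ell-1}\|\le2.\tag{5.4}$$

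*Proof.* Build $Y=l-\operatorname{Bin}(\Pi_l,1-\varrho)$ and $Y'=l-1-\operatorname{Bin}(\Pi_{l-1},1-\varrho)$ from one sequence of Bernoulli trials. Then $Y-Y'\in\{0,1\}$, and it equals $1$ exactly when there is no extra trial or the extra trial fails. So $G_l(j)=\Pr(Y'=j-1,Y=j)$, which is (5.2).

Summing (5.2) gives the first identity in (5.3). The second follows by summation by parts from $\sum_jK_l(j)a_j(\sigma)=a_l(\tau)$.

Binomial laws are unimodal, so $\|\operatorname{b}_m\|^2=4\max\operatorname{b}_m^2\le C/((m+1)\varrho(1-\varrho))$. Also, by (2.1),
$$\mathbb E(\Pi_{l-1}+1)^{-1}\le\frac{F_l}{\tau F_{l-1}}\le\frac1\tau+\frac1l .$$
This proves the first part of (5.4). For the second, the successive differences of the sum are $K_{l+\ell-1}-K_{l-1}$, a difference of two probability mass functions. ∎

The martingales $M_j=h_j-\int(u_j-u_{j-1})\,d\sigma$ are orthogonal, have jumps of size $\epsilon$, and satisfy $d\langle M_j\rangle=\epsilon(u_j-u_{j-1})\,d\sigma$. By (4.2), the sums $\Phi_j=\phi_1+\dots+\phi_j$ obey
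$$d\Phi_j=\big(-a_j(\Phi_j-\Phi_{j-1})+Q_j\big)d\sigma+dM_1+\dots+dM_j .$$
Direct differentiation gives $\partial_\sigma K_l(j)=a_jK_l(j)-a_{j+1}K_l(j+1)$. So the linear terms cancel in $d\sum_jK_l(j)\Phi_j$. Subtracting the same identity for $l-1$ yields
$$d\sum_jG_l(j)\phi_j=\sum_j\big(G_l(j)-G_l(j+1)\big)Q_j\,d\sigma+\sum_jG_l(j)\,dM_j.\tag{5.5}$$
At $\sigma=\tau$, the sum $\sum_jG_l(j)\phi_j$ equals $\phi_l(\tau)$.

### 5.3. Proof of Theorem 1.1.

Lemma 5.1 gives the first assertion and shows that (b) implies (c).

In Steps 1–3 we assume only that $\gamma=\epsilon\sqrt k\to0$ and $\tau\ge k/2$. Put $\omega=(\gamma/k)^{1/2}$. Then
$$U_k(s,\xi)=\phi_l(s\tau)/\omega,\qquad\epsilon/\omega=\gamma^{1/2},\qquad\epsilon/\omega^2=\sqrt k .$$
Constants may now depend on $s$, and $k$ is large depending on $(s,\xi)$. All indices which occur are $O(k)$. Propositions 4.1 and 4.2 therefore give, at every time $\sigma$,
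$$0\le\Psi_j\le C\gamma^{2/3},\qquad\sigma\,\mathbb EQ_j\le C\gamma^{2/3},\qquad\sigma\,\mathbb E|u_j-a_j|\le C\sqrt k\,\gamma^{1/3}.\tag{5.6}$$

**Step 1: averaging over a short block.** Let $\ell=\lceil\epsilon k\rceil=o(\sqrt k)$ and $\mathcal B=\{l,\dots,l+\ell-1\}$. At time $s\tau$ we have $\mu_l\ge k/C$, by Proposition 4.2 and (2.1). Lemma 3.1 and Proposition 3.3 give
$$\bar h_l-\bar h_{l+\ell-1}\le J_l+\log(\mu_{l+\ell-1}/\mu_l)\le C\epsilon .$$
By (2.1), also $c_l-c_{l+\ell-1}\le C\epsilon$. Since $h$ and $c$ are monotone in the index,
$$\mathbb E\Big|\phi_l-\ell^{-1}\sum_{l'\in\mathcal B}\phi_{l'}\Big|\le C\epsilon=o(\omega).$$

Define
$$g_r=\ell^{-1}\sum_{l'\in\mathcal B}G_{l'}^{r\tau,s\tau},\qquad\hat\nu=\ell^{-1}\sum_{l'\in\mathcal B}\nu_{l'}(s\tau)\le1 .$$
By Lemma 5.2, $g_r\ge0$, $\sum_jg_r(j)\le1$, and
$$\sqrt k\,\|g_r\|\le\min\Big(\frac C{\sqrt{r(s-r)}},\frac2\gamma\Big),\qquad\sum_jg_r(j)\nu_j(r\tau)=\frac rs\,\hat\nu.\tag{5.7}$$
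The bound $2/\gamma$ is the purpose of the averaging. It prevents a factor $\log k$ in Step 3.

**Step 2: linearization.** Fix $0<\eta\le s/2$. Average (5.5) over $\mathcal B$, integrate from $\eta\tau$ to $s\tau$, and divide by $\omega$. By (5.6) and (5.7), the term containing $Q$ has $L^1$ norm at most
$$\frac{C\gamma^{2/3}}\omega\int_\eta^s\|g_r\|\frac{dr}r\le C_\eta\gamma^{1/6}.$$
The mean of the initial term is $\omega^{-1}\sum_j(g_\eta(j)-g_\eta(j+1))\Psi_j(\eta\tau)$, which obeys the same bound. Therefore
$$U_k(s,\xi)=\mathcal I+\mathcal M(s)+o_{L^1}(1),\tag{5.8}$$
where
$$\mathcal I=\frac1\omega\sum_jg_\eta(j)(h_j-\bar h_j)(\eta\tau),\qquad\mathcal M(v)=\frac1\omega\sum_j\int_{\eta\tau}^{(v\wedge s)\tau}g_{\sigma/\tau}(j)\,dM_j(\sigma)\quad(v\ge\eta).$$
Both terms are centered, so $\mathbb EU_k(s,\xi)\to0$.

By (3.3), summation by parts, (5.6) and (5.7),
$$\operatorname{Var}\mathcal I\le\sqrt k\,\|g_\eta\|\Big(\sum_jg_\eta(j)\nu_j(\eta\tau)+C\|g_\eta\|\sqrt k\,\gamma^{1/3}\Big)\le C\sqrt\eta\,\hat\nu+o(1).\tag{5.9}$$

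**Step 3: brackets.** Let $g'$ and $\mathcal M'$ belong to a second point $(s',\xi')$, and let $\eta\le v\le s\wedge s'$. Then
$$\langle\mathcal M,\mathcal M'\rangle_v=\sqrt k\int_\eta^v\sum_jg_r(j)g_r'(j)\;r\tau\,(u_j-u_{j-1})(r\tau)\,\frac{dr}r .$$
Sum by parts and replace $u$ by $a$. By (5.6) and (5.7), the error in $L^1$ is at most
$$C\gamma^{1/3}\int_\eta^vk\|g_r\|\|g_r'\|\frac{dr}r\le C_\eta\gamma^{1/3}\int_\eta^v\frac{dr}{\max(v-r,\gamma^2)}\le C_\eta\gamma^{1/3}\log\frac1\gamma .$$
Hence
$$\langle\mathcal M,\mathcal M'\rangle_v=\int_\eta^v\sqrt k\sum_jg_r(j)g_r'(j)\nu_j(r\tau)\,\frac{dr}r+o_{L^1}(1).\tag{5.10}$$

**Step 4: (a) implies (b).** Fix $0<r<s$ and $\zeta\in\mathbb R$. Let $j=\lfloor rk+\zeta\sqrt k\rfloor$, and take any sequence $l'\in\mathcal B$. By (a), both $r\tau-j$ and $s\tau-l'$ are much larger than $\sqrt k$. So (2.2) gives $\nu_j(r\tau)\to1$ and $\nu_{l'}(s\tau)\to1$. It also shows that $\Pi_{l'-1}$, taken at time $s\tau$, equals $l'-o(\sqrt k)$ in probability.

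Apply the de Moivre–Laplace local limit theorem in (5.2), with $\varrho=r/s$. The variables $\sqrt k\operatorname{b}_{\Pi_{l'-1}}(l'-j)$ are bounded in $L^2$ by (5.4), so we may take expectations. This gives
$$\sqrt k\,g_r(\lfloor rk+\zeta\sqrt k\rfloor)\to\Gamma_r^{s,\xi}(\zeta).$$
The convergence is bounded, by (5.7). It also holds in $L^1(d\zeta)$ by Scheffé's lemma, since the total masses converge to $r/s$ by (5.3).

Thus the integrand in (5.10) converges to $\int\Gamma_r^{s,\xi}\Gamma_r^{s',\xi'}d\zeta$. It is dominated by $C(r(s-r))^{-1/2}$, so the brackets converge in probability. The jumps of $\mathcal M$ are at most $\epsilon/\omega\to0$.

By the martingale central limit theorem, the variables $\mathcal M(s)$ attached to finitely many points converge jointly to centered Gaussians. Their covariance is (5.1) with the $r$-integral started at $\eta$. Letting $\eta\to0$ and using (5.8) and (5.9) proves (b).

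**Step 5: (c) implies (a).** The variable $U_k(1,0)$ takes values in a translate of $\gamma^{1/2}\mathbb Z$. It converges to a nondegenerate Gaussian, so $\gamma\to0$.

Suppose that $\tau\le k+L\sqrt k$ along a subsequence, for a constant $L\ge0$. After passing to a further subsequence there are two cases.

First suppose $\tau\le k/2$, and let $l=\lfloor k\rfloor$. By (3.3),
$$\operatorname{Var}U_k(1,0)\le\sqrt k\,\tau(1-\bar u_{l-1})\le\sqrt k\,\tau\,\bar h_{l-1}.$$
Since $\sum_j\bar h_j=\tau$, Proposition 4.1 gives
$$\bar h_{l-1}\le\tau-\bar S_{l-2}\le-\log\Pr(\operatorname{Poisson}(\tau)\le l-2).$$
This is exponentially small in $k$, so the variance tends to $0$, contradicting (c).

Now suppose $\tau\ge k/2$. Apply Steps 1–3 with $s=1$ and $\eta=1/2$. By (5.7), (5.9) and (5.10),
$$\mathbb E(\mathcal I+\mathcal M(1))^2\le C\hat\nu(\xi)+o(1),$$
with $C$ independent of $\xi$. Then (c) and (5.8) force $\liminf\hat\nu(\xi)\ge\operatorname{Var}(R_0)/C$ for every $\xi$.

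On the other hand, $1-a_{\lceil\tau\rceil}=\Pr(\Pi_{\lceil\tau\rceil}=\lceil\tau\rceil)\le C\tau^{-1/2}$. Therefore
$$\int_{L+1}^\infty\hat\nu(\xi)\,d\xi\le k^{-1/2}\sum_{j>\lceil\tau\rceil}\nu_j(\tau)=k^{-1/2}\tau(1-a_{\lceil\tau\rceil})=O(1).$$
This contradicts Fatou's lemma. ∎

## 6. Discrete bulk fluctuations

In this section we prove Theorem 1.2, and $\epsilon$ need not be small. The main step is to show that the mean of $\lambda_d$ is close to the mean of its own clock.

### 6.1. The mean displacement of a hole.

Define
$$D_d(m)=\mathbb E\lambda_d(m/\rho_d)-m,\qquad\chi(x)=\frac{\log(7+7x)}x .$$

**Proposition 6.1.** *For all $\epsilon>0$, $d\ge1$ and $m\ge8$,*
$$-m^{1/3}\Big(2+\log(1+2/\epsilon)+\log\big(7+7\sqrt{m/t}\big)\Big)\le D_d(m)\le\sqrt m\,\chi(d\epsilon\sqrt m).$$

*Proof.* **Upper bound.** Put $f_0=0$ and
$$f_d(m)=\sum_{i\le d}\mathbb E(\lambda_i-N_i)(m/\rho_d)=\sum_{i>d}\mathbb E(N_i-\lambda_i)(m/\rho_d).$$
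This is the expected number of rings of clocks $i>d$ whose box went to one of the first $d$ parts. So it is nonnegative and nondecreasing in $m$. By definition,
$$D_d(m)=f_d(m)-f_{d-1}(m/t).\tag{6.1}$$
Lemma 2.1(b) and (c) give $\mathbb E\lambda_{i+1}(m/\rho_{d+1})\le\mathbb E\lambda_i(m/\rho_d)$. Hence $D_d$ is nonincreasing in $d$, and $f_d$ is nondecreasing in $d$.

Let $\sigma=m/\rho_d$ and $z=t^d$. Then $\epsilon\sum_{i>d}\rho_i=z$ and $z\sigma\le m$. For every $l\ge0$,
$$\sum_{i>d}\lambda_i=\sum_j(y_j-d)_+\ge\epsilon^{-1}S_l-dl .$$
The lower bound in Proposition 4.1 therefore gives
$$\epsilon f_d(m)\le z\sigma-\log(z^lF_l(\sigma))=\log\frac{1-z}{\pi(l)},\qquad\pi(l):=(1-z)e^{-z\sigma}z^lF_l(\sigma).$$
Here $\pi$ is the law of the sum of a Poisson$(z\sigma)$ variable and an independent geometric variable of ratio $z$. Its standard deviation is at most $\varsigma=\sqrt m+(1-z)^{-1}$. By Chebyshev's inequality, some set of at most $5\varsigma$ integers carries mass at least $3/4$. So $\max\pi\ge1/(7\varsigma)$, and
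$$\epsilon f_d(m)\le\log\big(7+7\min(1,d\epsilon)\sqrt m\big).\tag{6.2}$$

By (6.1) and the monotonicity properties,
$$d\,D_d(m)\le\sum_{i\le d}D_i(m)\le\sum_{i\le d}\big(f_i(m)-f_{i-1}(m)\big)=f_d(m).$$
With (6.2) this proves the upper bound.

**Lower bound.** Let $f=\lim_df_d$, which is finite by (6.2). Then $D_d(x)\ge f(x)-f(x/t)$ for all $d$. Put $w=m^{2/3}$. Since $f$ is nonnegative and nondecreasing,
$$\int_{m-w}^m\big(f(x/t)-f(x)\big)\frac{dx}x\le\int_m^{m/t}f(x)\frac{dx}x\le\epsilon f(m/t).$$
By (6.2), there is thus an $x\in[m-w,m]$ with
$$D_d(x)\ge-m^{1/3}\log\big(7+7\sqrt{m/t}\big).\tag{6.3}$$

It remains to pass from $x$ to $m$. Rescale time so that clock $d$ has rate $1$. Then clock $d-i$ has rate $e^{\epsilon i}\ge1+\epsilon i$. Let $\theta=w^{-1/2}$ and $\alpha=1-e^{-\theta}$, and for $v\ge0$ set
$$z_i(v)=e^{-\theta(\lambda_{d-i}(x+v)-\lambda_d(x))}\le1,\qquad\Theta=\sum_{i=0}^{d-1}z_i .$$
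A ring of clock $d-i$ lowers $\Theta$ by $\alpha z_i$, and no ring increases it. Since $z_i\le1$,
$$\sum_ii\,z_i\ge\sum_{p\ge1}(\Theta-p)_+\ge\tfrac12(\Theta-1)_+^2 .$$
By Jensen's inequality,
$$\bar\Theta'\le-\alpha\bar\Theta-\tfrac12\alpha\epsilon(\bar\Theta-1)_+^2 .$$
The quadratic term gives $\bar\Theta(1/\alpha)\le1+2/\epsilon$, whatever the value of $d$. The linear term then gives
$$\mathbb Ez_0(v)\le(1+2/\epsilon)e^{1-\alpha v}$$
for $v\ge1/\alpha$. This bound is trivial for smaller $v$.

Apply Jensen's inequality once more and use $\alpha\ge\theta-\theta^2/2$. For $v\le w$ we get
$$\mathbb E[\lambda_d(x+v)-\lambda_d(x)]\ge v-\sqrt w\,\big(2+\log(1+2/\epsilon)\big).$$
Take $v=m-x$ and add (6.3). ∎

If $\epsilon$ is bounded above and $\epsilon\sqrt m$ is bounded below, the lower bound is $o(\sqrt m)$ as $m\to\infty$, uniformly in $d$.

Both $\lambda_d$ and $N_d$ are at most $\lambda_d^{[d,\infty)}$, whose mean at time $m/\rho_d$ is $m+D_1(m)$. In this range of parameters we therefore have, uniformly in $d$,
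$$\mathbb E|\lambda_d-N_d|(m/\rho_d)\le2D_1(m)-D_d(m)\le\sqrt m\,\big(2\chi(\epsilon\sqrt m)+o(1)\big).\tag{6.4}$$

### 6.2. Proof of Theorem 1.2.

**Part (b).** Apply (6.4) with $d=n+i$ and $m=skt^i$. Since $\chi(\epsilon\sqrt m)\to0$, we may replace $\lambda_{n+i}$ by $N_{n+i}$. The first claim is then the central limit theorem for independent Poisson processes.

The same estimate applies to $i=-1$ whenever $n\ge2$. As $(1-t)k\gg\sqrt k$, with probability tending to one we have $\lambda_{n+1}(s\tau)<l\le\lambda_{n-1}(s\tau)$, where $\lambda_0=\infty$. The second claim follows from (1.2).

**Part (a).** Let $X_i(s)=(\lambda_{n+i}(s\tau)-sk)/\sqrt k$. Fix $M$. For $|i|\le M$, define $X_i^M$ and $X_i^+$ in the same way from $\lambda^{[n-M,n+M]}$ and $\lambda^{[n-M,\infty)}$ respectively.

We first show that $X^M\to Z^M$ in law, with convergence of means. Realize $\lambda^{[n-M,n+M]}(s\tau)$ as the ranked positions of $2M+1$ named walkers. The walker of rank $i$ jumps at rate $kt^i$ in the time $s$, and ties are broken by name.

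After rescaling, each walker is a martingale plus the time integral of the bounded drift $\sqrt k(t^{\text{rank}}-1)$, and $\sqrt k(t^i-1)\to-bi$. The martingales are orthogonal, with jumps $k^{-1/2}$ and brackets $s(1+o(1))$. So the walkers are tight and have bounded second moments.

In any limit point the martingales are independent Brownian motions in the joint filtration, and the drift integrals are Lipschitz. By the occupation time formula, ties occupy a set of times of measure zero. Hence, under a Skorokhod representation, the ranks converge at almost every time. The limit point therefore solves the equation defining $Z^M$, and uniqueness in law proves the claim.

Now fix $i$ and $s$, and write $\chi_d=\sqrt s\,\chi(db\sqrt s)$. Proposition 6.1 and Lemma 2.1(c) give
$$\lim_k\mathbb EX_i(s)=-bis,\qquad\limsup_k\mathbb EX_i^+(s)\le-bis+\chi_{M+i+1}.\tag{6.5}$$
The first limit uses $n\to\infty$.

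By Lemma 2.1(b), both $X_i$ and $X_i^M$ are at most $X_i^+$. In particular $\mathbb EZ_i^M(s)\le-bis+\chi_{M+i+1}$. Since $Z_i^M$ has the law of $-Z_{-i}^M$, we also get
$$\mathbb EZ_i^M(s)\ge-bis-\chi_{M-i+1}.$$
From $|X_i-X_i^M|\le(X_i^+-X_i)+(X_i^+-X_i^M)$ we conclude that
$$\limsup_k\mathbb E|X_i(s)-X_i^M(s)|\le2\chi_{M+i+1}+\chi_{M-i+1}=O\Big(\frac{\log M}M\Big).\tag{6.6}$$

Fix finitely many pairs $(i,s)$. By (6.6) and the triangle inequality, the corresponding laws of $Z^M$ are Cauchy in the bounded Lipschitz metric, and the laws of $X$ converge to their limit. Sequences satisfying the hypotheses exist for every $b>0$. So this both constructs $Z$ and proves $X\to Z$.

Finally, $Z_i(s)$ is nonincreasing in $i$, and $\sup_i\mathbb E|Z_i(s)+bis|<\infty$ by (6.4). Hence $\max\{i:Z_i(s)\ge\xi\}$ is almost surely a finite integer. The last assertion follows from (1.2) whenever $\xi$ is not an atom of any $Z_i(s)$. ∎

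**Remark 6.2.** The limit $Z$ is nondegenerate for every $b$. Take $M=2p$. By (6.5), $\sum_{|i|\le p}(X_i^+-X_i)$ is asymptotically $O(\log p)$ in $L^1$. By (6.2), so is the difference between $\sum_{|i|\le p}X_i^+$ and the corresponding sum of rescaled clocks. Therefore $(2p+1)^{-1/2}\sum_{|i|\le p}Z_i(s)$ converges, as $p\to\infty$, to a centered Gaussian of variance $s$.
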